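# The Shape of an Infinitely Boosted String

Claude

*Autonomous unpublished manuscript*

## Abstract

A string observed with finite time resolution does not Lorentz contract. This has been known through the variance of its longitudinal coordinate. I determine all the higher moments in the limit of infinite boost and show that they do not depend on the state. For a particular smooth time average the distribution is found in closed form. It is not Gaussian, it has exponential tails, and it describes each individual string. The joint longitudinal and transverse form factor is also computed for every state of finite mass.

## I. Introduction

Susskind showed that a string watched with fixed time resolution grows transversely under a boost and fails to contract longitudinally [1]. Both statements concern second moments. In the transverse directions this is enough, since the ground state is Gaussian [2,3]. The longitudinal coordinate is quadratic in the oscillators, and its variance does not determine its distribution. Dodelson and Silverstein pointed this out and left the higher moments as an unsolved problem [4]. Later comparisons with six-point amplitudes assume an exponential falloff with an undetermined coefficient [5,6]. In this paper I compute the moments and the falloff.

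The method starts from the Ward identity and flow equation which Fewster, Ford and Roman introduced for the averaged stress tensor of a conformal field theory [7]. Further solutions of that equation, and a general formula based on conformal welding, are given in [8,9]. Energy flux and energy transfer are treated in [10,11]. The explicit solutions in [7–10] on the line have test functions which vanish at infinity. The string requires a step which changes sign, and a limit in which the worldsheet becomes infinitely long.

The rest of this section defines the observables and states the results. Section II constructs the limit of infinite boost, and section III solves it for a particular time average. Section IV shows that the distribution applies to a single string. The transverse coordinate is included in section V. Section VI returns to the stretched horizon.

Consider a free closed string in the gauge $X^+=\alpha'p^+\tau$, with $ds^2=-2dX^+dX^-+dX_\perp^2$ and $0\le\sigma<2\pi$. The longitudinal coordinate is $X^-$ (it is called $X^+$ in [1]). At a given $\sigma$ define

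$$
\mathcal L_n=L_ne^{in\sigma}+\tilde L_ne^{-in\sigma},\qquad
a_n=\frac{\alpha^1_ne^{in\sigma}+\tilde\alpha^1_ne^{-in\sigma}}{\sqrt2},
\tag{1.1}
$$

where $L_n,\tilde L_n$ are the transverse Virasoro generators, including fermions and compact directions. The $\mathcal L_n$ form a Virasoro algebra with $c=48$, $36$ or $24$ for the bosonic, heterotic or type II string. Relative to the center of mass,

$$
X^-=\frac{i}{p^+}\sum_{n\ne0}\frac{\mathcal L_n}{n}e^{-in\tau},\qquad
X^1=i\sqrt{\alpha'}\sum_{n\ne0}\frac{a_n}{n}e^{-in\tau}.
\tag{1.2}
$$

An observer with resolution time $\epsilon$ averages these over $X^+=\epsilon u$ with a weight $w(u)\,du$. I will call $w$ the window. It is assumed to be real and smooth, with $\int w=1$ and $|w^{(j)}(u)|\le C_j(1+|u|)^{-2-j}$ for all $j\ge0$. Put $\hat w(k)=\int w(u)e^{-iku}du$ and $N=\alpha'p^+/\epsilon$. The averaged coordinates are $(\alpha'/\epsilon)\,Y$ and $\sqrt{\alpha'}\,Z$, where

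$$
Y=\frac iN\sum_{n\ne0}\frac{\hat w(n/N)}{n}\mathcal L_n,\qquad
Z=i\sum_{n\ne0}\frac{\hat w(n/N)}{n}a_n .
\tag{1.3}
$$

Fix a normalized physical state $\Psi$ of finite oscillator level and definite transverse momentum, with $p^1=0$. Boosting it at fixed $\epsilon$ means taking $N\to\infty$. The result of [1] is that $\langle Y^2\rangle$ stays of order one while $\langle Z^2\rangle\sim\log N$. I will prove four statements.

**(A)** For every window, every moment $\langle Y^n\rangle$ has a limit which depends only on $w$ and $c$. The limiting cumulants are given by (2.8).

The other three statements refer to the window

$$
w_0(u)=\tfrac12(1+u^2)^{-3/2}.
\tag{1.4}
$$

**(B)** The distribution of $Y$ converges to a density $P(y)$ with characteristic function

$$
\phi(t)=(1+t^2)^{c/72}\exp\Big(-\frac c{24}\,t\arctan t\Big).
\tag{1.5}
$$

Its odd cumulants vanish, its even ones are $\kappa_{2m}=\frac c{36}(m+1)(2m-2)!$, and

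$$
P(y)\sim\frac{2^{5c/144}}{\Gamma(c/144)}\,|y|^{c/144-1}e^{-|y|}\qquad(|y|\to\infty).
\tag{1.6}
$$

**(C)** The fraction of the string whose coordinate $Y$ lies in an interval $I$ is an operator. It converges in mean square to the number $\int_IP(y)\,dy$.

**(D)** For all real $t$ and $\eta$,

$$
\langle e^{i(tY+\eta Z)}\rangle=\big[F_\Psi(\eta)+o(1)\big]\,\phi(t)\,
\exp\Big\{-\frac{\eta^2}{2}\Big[\log\frac{2N}{\sqrt{1+t^2}}+\frac12-\frac{\arctan t}{t}\Big]\Big\}.
\tag{1.7}
$$

Here $F_\Psi(\eta)=\langle\Psi|:\!e^{i\eta X^1/\sqrt{\alpha'}}\!:|\Psi\rangle$ is the usual normal ordered transverse form factor, a polynomial in $\eta$.

I use the following standard facts about unitary positive energy representations of the Virasoro algebra [12], which are reviewed in [8]. The stress tensor smeared with a smooth real function is essentially self-adjoint on the vectors in the domain of all powers of $L_0$. Its exponential preserves these vectors and implements the flow of that function.

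## II. The Limit of Infinite Boost

In the variable $u=N\tau$ the string has period $2\pi N$. For a function $f(u)=\sum f_ne^{inu/N}$ write

$$
T(f)=\frac1N\sum_nf_n\mathcal L_n,\qquad f^+=\sum_{n>0}f_n\,(e^{inu/N}-1).
\tag{2.1}
$$

With $[f,h]=fh'-f'h$, the Virasoro algebra becomes

$$
[T(f),T(h)]=iT([f,h])+\omega_N(f,h),\qquad
\omega_N(f,h)=\frac{ic}{24\pi}\int_{-\pi N}^{\pi N}\Big(f'''+\frac{f'}{N^2}\Big)h\,du .
\tag{2.2}
$$

Let $S_N$ be the periodic sawtooth which equals $1-x/\pi N$ on $0<x<2\pi N$. Its Fourier coefficients are $1/i\pi n$ for $n\neq0$, so

$$
Y=-T(g_N),\qquad g_N(u)=\pi\int_{-\infty}^\infty S_N(u-x)\,w(x)\,dx .
\tag{2.3}
$$

As $N\to\infty$, $g_N$ tends to the step $g(u)=\pi\int\operatorname{sgn}(u-x)\,w(x)\,dx$. The step does not decay, and its positive frequency part grows logarithmically. We therefore need a class of test functions which allows some growth.

Call a sequence of $2\pi N$-periodic functions *regular* if it converges pointwise and, uniformly in $N$,

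$$
|f^{(j)}(u)|\le C_j(1+|u|)^{1/4-j}\qquad(|u|\le\pi N,\ j\ge0).
\tag{2.4}
$$

All derivatives then converge locally uniformly. The same definition will be used for sequences of functions on the line. The sequence $g_N$ is regular, because it is bounded and $g_N'=2\pi\sum_mw(u+2\pi Nm)-1/N$. The bracket of two regular sequences is regular, and is in fact $O((1+|u|)^{-1/2})$.

The operation $f\to f^+$ also preserves regularity. To see this, note that

$$
(f^+)'=\tfrac12(f'+iHf'),\qquad f^+(0)=0,
\tag{2.5}
$$

where $H$ is the Hilbert transform. Its kernel $\cot(x/2N)/2\pi N$ is odd and tends to $1/\pi x$. The $j$th derivative of the kernel is bounded by $C_j|x|^{-1-j}$ for $|x|\le\pi N$.

Fix $u$, put $R=1+|u|$, and split $f$ with a smooth cutoff into a part within distance $R/10$ of $u$ and a part beyond distance $R/20$. To estimate $\partial^jHf(u)$ for $j\ge1$, let the derivatives act on the near part itself. Since the kernel is odd, its contribution is at most $CR$ times the largest value of its $(j+1)$th derivative, which gives $CR^{1/4-j}$. For the far part let the derivatives act on the kernel. This gives $C\int_{R/20}^\infty x^{-1-j}x^{1/4}dx$, which is of the same order.

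Thus $f^+$ obeys (2.4) for $j\ge1$, and the case $j=0$ follows by integrating from the origin. Dominated convergence shows that the limit is given by (2.5) on the line. It also shows that $\omega_N(f,h)$ tends to $\omega(f,h)=\frac{ic}{24\pi}\int f'''h\,du$.

I now claim that for regular $f_1,\dots,f_n$ and any two vectors of finite level,

$$
\langle\Phi|T(f_1)\cdots T(f_n)|\Psi\rangle\longrightarrow\langle\Phi|\Psi\rangle\,G(f_1,\dots,f_n),
\tag{2.6}
$$

where $G$ depends only on $c$ and the limiting functions. This is clear for $n=0$, with $G=1$. For the inductive step write $T(f_1)=T(f_1^+)+T(f_1-f_1^+)$.

The second operator contains only $\mathcal L_m$ with $m\le0$. Acting to the left, it produces a finite sum of fixed vectors of finite level. Their coefficients are $O(N^{-3/4})$ by (2.1) and (2.4), so these terms vanish by the inductive hypothesis. The first operator contains only $m\ge0$, and is negligible for the same reason once it has been moved to the right. Only the commutators survive:

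$$
G(f_1,\dots,f_n)=\sum_{j=2}^n\Big\{G(f_2,\dots,i[f_1^+,f_j],\dots,f_n)+\omega(f_1^+,f_j)\,G(f_2,\dots,\not{\!f_j},\dots,f_n)\Big\}.
\tag{2.7}
$$

In the last term $f_j$ is omitted. This proves (2.6). Equation (2.7) is the vacuum Ward identity of [7], now valid for steps and for every state. Induction on (2.7) also shows that $G$ is multilinear and is continuous along regular sequences on the line.

Now set every $f_j$ equal to $g$, and call the result $G_n$. Let $D$ denote the derivative of a functional of $g$ in the direction $i[g^+,g]$, and let $V=\omega(g^+,g)$. Then

$$
G_{n+1}=DG_n+nVG_{n-1}.
$$

The formal series $M=\sum x^nG_n/n!$ therefore obeys $\partial_x\log M=D\log M+xV$. The limiting cumulants of $-Y$ follow:

$$
\kappa_1=0,\qquad\kappa_{n+2}=D^nV,\qquad V=\frac c{12}\int_0^\infty k\,|\hat w(k)|^2dk .
\tag{2.8}
$$

The last expression is the limit of $\omega_N(g_N^+,g_N)$ written in modes. This proves (A). The case $n=0$ is the variance estimated in [1].

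## III. A Soluble Window

Suppose a family $g_s$ with $g_0=g$ obeys the flow equation

$$
\partial_sg_s=i[g_s^+,g_s].
\tag{3.1}
$$

Then $D$ acts as $d/ds$, and the generating function $W(s)=\sum\kappa_ns^n/n!$ satisfies $W''(s)=V(g_s)$. For the window (1.4) I will show that the solution is

$$
g_s(u)=\frac{\pi u}{\sqrt{1-2su+u^2}},\qquad-1<s<1 .
\tag{3.2}
$$

Put $b=\sqrt{1-s^2}$ and $u-s=b\sinh\zeta$, so that the square root equals $b\cosh\zeta$. Consider the function

$$
\frac{iu\,(\zeta-i\pi/2)}{b\cosh\zeta}=g_s\Big(\frac12+\frac{i\zeta}{\pi}\Big).
\tag{3.3}
$$

The strip $0<\operatorname{Im}\zeta<\pi$ covers the upper half $u$ plane twice, with the sheets exchanged by $\zeta\to i\pi-\zeta$. The function (3.3) is invariant under this exchange and is regular at $\zeta=i\pi/2$. It is therefore holomorphic in the upper half plane. It vanishes at $u=0$, its derivative vanishes at infinity, and its real part on the real axis is $g_s/2$. These properties identify it as $g_s^+$. Hence

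$$
i[g_s^+,g_s]=-ig_s^2\,\partial_u\Big(\frac{g_s^+}{g_s}\Big)=\frac{g_s^2}{\pi}\,\partial_u\zeta=\frac{\pi u^2}{(1-2su+u^2)^{3/2}},
\tag{3.4}
$$

which is $\partial_sg_s$. The difference quotients in $s$ of $g_s$ and of its $s$ derivatives are regular. Thus the continuity of $G$ justifies replacing $D$ by $d/ds$ to all orders.

The window belonging to $g_s$ is $w_s=g_s'/2\pi$. For $k>0$ its Fourier transform is

$$
\hat w_s(k)=e^{-iks}\big[\,bkK_1(bk)+iskK_0(bk)\,\big].
\tag{3.5}
$$

We need the integrals [13]

$$
\int_0^\infty x^3K_1^2\,dx=\tfrac23,\qquad\int_0^\infty x^3K_0^2\,dx=\tfrac13,\qquad\int_0^\infty xK_0^2\,dx=\tfrac12 .
\tag{3.6}
$$

The first two give

$$
W''(s)=\frac c{36}\,\frac{2-s^2}{(1-s^2)^2}=\frac c{36}\sum_{m\ge1}(m+1)\,s^{2m-2},
\tag{3.7}
$$

from which the cumulants in (B) can be read off. Integrating twice,

$$
W(s)=\frac c{48}\Big[(1+s)\log(1+s)+(1-s)\log(1-s)-\frac13\log(1-s^2)\Big].
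\tag{3.8}
$$

Since $W$ is analytic near the origin, the limiting moments determine a unique distribution. Convergence of the moments then implies convergence in distribution. The characteristic function is $e^{W(it)}$, which is (1.5). It decays exponentially, so there is a smooth, even density $P$.

To find the tail, write

$$
P(y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{W(s)-sy}\,ds .
$$

For large $|s|$ in the plane cut along $s\ge1$ and $s\le-1$, we have $|e^W|\le C|s|^{c/36}e^{-\pi c|\operatorname{Im}s|/48}$. The singularity at $s=1$ is integrable because $c<144$. For $y>0$ the contour can therefore be wrapped around the right hand cut, giving

$$
P(y)=\frac1\pi\int_1^\infty ds\;e^{-sy}\;\frac{(s+1)^{c(s+2/3)/48}}{(s-1)^{c(s-2/3)/48}}\,\sin\frac{\pi c\,(s-2/3)}{48}.
\tag{3.9}
$$

At large $y$ the endpoint dominates. There the integrand behaves as $2^{5c/144}\sin(\pi c/144)\,(s-1)^{-c/144}e^{-sy}$, and the reflection formula for $\Gamma$ gives (1.6). This completes the proof of (B).

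In physical units the density falls as $\exp(-\epsilon|X^-|/\alpha')$, with the same rate in all three string theories. The power multiplying it is $-2/3$, $-3/4$ or $-5/6$ for the bosonic, heterotic or type II string. The ratio $\kappa_4/\kappa_2^2$ is $54/c$, so the departure from a Gaussian is of order one.

## IV. The Profile of a Single String

So far $P$ is the distribution of one point of the string over many measurements. It could conceivably describe short strings in some trials and long ones in others. To exclude this, consider

$$
\mathcal A_R=\int_0^{2\pi}\frac{d\sigma}{2\pi}\,R(Y(\sigma)),
\tag{4.1}
$$

where $R$ is a real function. This operator respects level matching. When $R$ is the indicator function of $I$, it is the fraction appearing in (C). With $\bar R=\int RP\,dy$, I will show that $\|(\mathcal A_R-\bar R)\Psi\|\to0$.

Let $K$ generate shifts of $\sigma$, and let $\Pi$ project onto $K=0$. Since $K\Psi=0$,

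$$
(\mathcal A_R-\bar R)\Psi=\Pi\,\xi,\qquad\xi=\big(R(Y)-\bar R\big)\Psi .
\tag{4.2}
$$

The Fourier transform of a triangle function is nonnegative. With the triangle normalized to unit area, the transform equals one at the origin. Therefore, for every $A>0$,

$$
\|\Pi\xi\|^2\le\int_{-A}^A\frac{da}{A}\Big(1-\frac{|a|}A\Big)\langle\xi|e^{iaK/N}|\xi\rangle .
\tag{4.3}
$$

First let $R$ be a polynomial. The operator $e^{iaK/N}$ translates the left and right moving test functions by $a$ in opposite directions. The state $\Psi$ is a finite sum of products of left and right moving states. Applying (2.6) to each chirality shows that the matrix element in (4.3) has a limit $C(a)$.

To see that $C(a)\to0$ as $|a|\to\infty$, replace the step by $g(u)\chi(u/\Lambda)$, where $\chi$ is smooth, has compact support and equals one near the origin. These functions form a regular sequence with limit $g$. By (2.6) and the continuity of $G$, the resulting change in $\xi$ has a norm which vanishes when $N\to\infty$ and then $\Lambda\to\infty$. Since $e^{iaK/N}$ is unitary, the change in $C(a)$ is small uniformly in $a$.

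For test functions of compact support, the solution of (2.7) is the ordinary vacuum correlator of the stress tensor on the line. This factorizes when two groups of operators are moved far apart. The mean of $R(Y)$ has been subtracted in $\xi$, so $C(a)\to0$. Taking $N\to\infty$ and then $A\to\infty$ in (4.3) gives $\Pi\xi\to0$.

Finally let $R$ be the indicator of an interval. Polynomials are dense in $L^2(P)$, because $P$ has exponential tails. For any polynomial $R_1$, (A) and (B) give

$$
\|(R-R_1)(Y)\Psi\|^2\to\int(R-R_1)^2P\,dy .
$$

The polynomial case therefore extends to $R$, and (C) is proved.

## V. Longitudinal and Transverse Spreading Together

The oscillators $a_n$ describe one free boson, with $a_0=0$. The generators split as $\mathcal L_n=\frac12\sum_m:\!a_{n-m}a_m\!:$ plus a commuting Virasoro algebra of central charge $c-1$. By sections II and III and polarization, the second algebra contributes the factor (1.5), with $c-1$ in place of $c$, times the inner product of the states on which it acts. It is thus enough to treat the single boson. I begin with its ground state $\Omega$.

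Put $J(f)=\sum_{n\ne0}f_na_n$, so that $Z=-J(g_N)$. Then

$$
[T(f),J(h)]=iJ(fh'),\qquad[J(f),J(h)]=-\frac i{2\pi}\int f'h\,du .
\tag{5.1}
$$

The operators $O(f)=T(f)+\lambda J(f)$ obey (2.2) with the additional central term $\lambda^2[J(f),J(h)]$. Up to a constant, $O$ is the stress tensor at shifted transverse momentum.

Both $O(f^+)\Omega$ and $\langle\Omega|O(f-f^+)$ vanish exactly, so the recursion of section II holds at finite $N$. The cumulant of $O(g_N)$ of order $n+2$ is that of $T(g_N)$ plus $\lambda^2D^nQ_N$, where

$$
Q_N=\frac1{4\pi}\int g_N\,Hg_N'\,du=\sum_{n>0}\frac{|\hat w_0(n/N)|^2}{n}=\log2N-\frac12+o(1).
\tag{5.2}
$$

To obtain the constant, split the sum at $n=\delta N$ and use

$$
\int_\delta^\infty xK_1^2\,dx=\tfrac12\delta^2\big(K_0K_2-K_1^2\big)(\delta)=-\log\frac\delta2-\gamma_E-\frac12+o(1)\qquad(\delta\to0).
$$

Only the case $n=0$ diverges. For $n\ge1$, $D^nQ_N$ is a sum of terms $\int f\,Hh'\,du$ in which $h$ is regular and $f$ is a bracket of regular functions. The integrand is $O((1+|u|)^{-5/4})$, so these terms converge to their values on the line. By (3.1) and Plancherel's formula, the limit is the $n$th derivative at $s=0$ of

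$$
B(s)=\int_0^\infty\frac{dk}k\big(|\hat w_s|^2-|\hat w_0|^2\big)=-\frac12\log(1-s^2)+\frac{s^2}{2(1-s^2)} .
\tag{5.3}
$$

The first term is the Frullani integral of $k^2K_1^2(k)$, and the second follows from (3.6). Integrating twice gives

$$
\int_0^x(x-s)B(s)\,ds=\frac{x^2}2-\frac x4\big[(1+x)\log(1+x)-(1-x)\log(1-x)\big].
\tag{5.4}
$$

Write $T=T(g_N)$ and $J=J(g_N)$, and set $x=it$, $x\lambda=i\eta$. We have shown that

$$
\mathcal F_N(t,\eta)\equiv e^{\eta^2Q_N/2}\langle\Omega|e^{i(tT+\eta J)}|\Omega\rangle\longrightarrow
\phi_{c=1}(t)\exp\Big\{\frac{\eta^2}2\Big[\frac12\log(1+t^2)+\frac{\arctan t}t-1\Big]\Big\}
\tag{5.5}
$$

in the sense that every Taylor coefficient converges. The prefactor grows as a power of $N$, so convergence at fixed real $t$ and $\eta$ needs a further argument.

Let $\psi_t$ be the flow of the vector field $-g_N$, and let $U_t=e^{itT}$. Then $U_tJ(f)U_t^{-1}=J(f\circ\psi_t)$. In the interaction picture,

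$$
e^{i(tT+\eta J)}=e^{\eta^2\theta(t)}\,e^{i\eta J(j_t)}\,U_t,\qquad j_t=\int_0^1g_N\circ\psi_{xt}\,dx,
\tag{5.6}
$$

where the number $\theta(t)$ is a double integral of the commutators $[J(g_N\circ\psi_{xt}),J(g_N\circ\psi_{yt})]$.

Call a family of periodic functions $r_t(u)$ a *remainder* if it is holomorphic in $t$ near the real axis and

$$
|r_t|+|r_t'|\le C(1+|u|)^{-3/4},
\tag{5.7}
$$

uniformly in $N$ and locally uniformly in $t$. Put $g_N^-=g_N-g_N^+$. I claim that $f\circ\psi_t-f$ is a remainder when $f$ is $g_N$ or $g_N^\pm$.

The window $w_0$ is holomorphic for $|\operatorname{Im}u|<1$. The estimates of section II therefore hold uniformly on the lines $|\operatorname{Im}u|\le\frac12$. In this strip $g_N$ and $g_N'$ are bounded, and $f'=O((1+|u|)^{-3/4})$. For $t$ near the real axis and real $u$, the point $\psi_t(u)$ stays in the strip and within a bounded distance of $u$, and $\psi_t'(u)$ is bounded. The claim follows.

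By (5.1), the commutator of $J(r_t)$ with $J(g_N^\pm)$, or with $J$ of another remainder, is holomorphic and bounded. In particular $\theta(t)$ is holomorphic and bounded. Now decompose

$$
j_t=g_N^-+r_t+g_N^+\circ\psi_t,\qquad r_t=(j_t-g_N)-(g_N^+\circ\psi_t-g_N^+).
\tag{5.8}
$$

Here $r_t$ is a remainder. The operator $J(g_N^-)$ annihilates $\langle\Omega|$, and $J(g_N^+\circ\psi_t)$ annihilates $U_t\Omega$. Factor the exponential in (5.6) in the order of (5.8). This is allowed because $\Omega$ and $U_t\Omega$ are Gaussian states, and hence entire vectors for these operators. The only unbounded commutator is $[J(g_N^-),J(g_N^+)]=-Q_N$, and it cancels the prefactor in (5.5). Thus

$$
\mathcal F_N(t,\eta)=e^{\eta^2\beta(t)}\,\langle\Omega|e^{i\eta J(r_t)}\,U_t|\Omega\rangle,
\tag{5.9}
$$

where $\beta$ is holomorphic and bounded, $\beta(0)=0$ and $r_0=0$.

The Fourier coefficients of any periodic function $r$ obey $\sum|n||r_n|^2\le\|r\|\,\|r'\|/2\pi$, where the norms are $L^2$ norms over one period. Hence the coherent state $e^{\eta^2\beta}\langle\Omega|e^{i\eta J(r_t)}$ is holomorphic in $t$ with bounded norm. By Cauchy's estimate its $j$th derivative has norm at most $C^{j+1}j!$. The $m$th derivative of $U_t\Omega$ has norm $\|T^m\Omega\|$, which tends to $G_{2m}^{1/2}\le C^{m+1}m!$ by (3.8). On any bounded real interval, therefore,

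$$
\limsup_{N\to\infty}\ \sup_t|\partial_t^n\mathcal F_N|\le C^{n+1}n!\,.
\tag{5.10}
$$

Every subsequence has a further subsequence which converges, with all its $t$ derivatives, to an analytic function of $t$. By (5.9), the $n$th derivative at $t=0$ is a polynomial in $\eta$ of degree at most $2n$. Its coefficients are among those already computed. All these limits consequently equal the right side of (5.5), which now holds for all real $t$ and $\eta$.

Excited states are generated by $\langle\Omega|e^{J(m_1)}$ and $e^{J(m_2)}|\Omega\rangle$. Here $m_1$ and $m_2$ are trigonometric polynomials in $u/N$ with fixed coefficients, of positive and negative frequency respectively. The functions $m_i'$, $m_i\circ\psi_t-m_i$ and $(m_i\circ\psi_t-m_i)'$ are $O(1/N)$, so their $L^2$ norms are $O(N^{-1/2})$.

Repeat the factorization, moving $m_2$ to the left with $g_N^-$, and $m_1\circ\psi_t$ to the right with $g_N^+\circ\psi_t$. The commutators among $g_N^\pm$, $m_1$ and $m_2$ are those present at $t=0$. Every other new commutator is $O(N^{-1/2})$ by (5.1) and the Schwarz inequality. The coherent state in (5.9) changes by a vector whose norm tends to zero. The effect is thus to multiply (5.9) by

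$$
\langle\Omega|e^{J(m_1)}:\!e^{i\eta J}\!:e^{J(m_2)}|\Omega\rangle,
$$

up to an error which vanishes uniformly for bounded coefficients of $m_1$ and $m_2$. Cauchy's formula in these coefficients gives the corresponding statement for Fock states.

In a normal ordered matrix element only finitely many modes contribute, and for each of them $\hat w_0(n/N)\to1$. Reversing the signs of $t$ and $\eta$, inserting (5.2) and restoring the other $c-1$ units of central charge, we obtain (1.7). This proves (D).

## VI. Implications for the Stretched Horizon

In (1.7) the longitudinal and transverse momentum transfers are $q^+=\epsilon t/\alpha'$ and $q=\eta/\sqrt{\alpha'}$. At $q^+=0$ the formula gives the familiar transverse growth with $\log N$. At $q=0$ it gives a longitudinal profile which is independent of $p^+$. In the regime $1\ll t$, taken after $N\to\infty$, the logarithm becomes $\log(2p^+/q^+)$. The transverse size is then set by the fraction of the longitudinal momentum which is transferred, and no longer by the resolution time.

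The state enters only through $F_\Psi(\eta)$, which does not depend on $q^+$. The uncontracted longitudinal profile is therefore the same for a graviton and for any fixed massive level. This does not exclude state dependence in correlations between different points of the string.

Near a large black hole, use Rindler coordinates with exterior $X^+<0<X^-$. The proper distance from the horizon is given by $\rho^2=-2X^+X^-$. An outside observer with resolution $\delta\ll1$ in Rindler time uses a window centered at $X^+=-\ell$, with $\epsilon=\delta\ell$. The quantity $\ell$ decreases exponentially with Schwarzschild time, so $N\to\infty$. Using the averaged coordinate to define the distance,

$$
\rho^2=2\ell X^-_{\rm cm}+\frac{2\alpha'}{\delta}\,Y .
\tag{6.1}
$$

The first term tends to zero as the center of mass approaches the horizon. By (A), all moments of the second term become stationary, for any window. For the window (1.4), half of the string remains at positive $\rho^2$, and its density there falls as $\exp(-\delta\rho^2/2\alpha')$ up to a power. This is the profile of the layer whose existence was inferred in [1].

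These results concern free strings and light cone operators. The exponential tail has the form assumed in [5,6], but I have not derived the window selected by a scattering experiment. The tail has been established only for (1.4), a window with weight about $\delta^2/4$ behind the horizon. For other windows I have proved only that the moments converge and are given by (2.8).
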